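\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proofof}[2]{\noindent\textbf{Proof (#1~\ref{#2}):}}{\hfill$\blacksquare$\par\medskip}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\maxlgt}{\overline{\lambda}}
\newcommand{\maxtime}{\overline{\tau}}
\newcommand{\fcal}{\mathcal{F}}

\title{Recovering a species tree under extensive\\
lateral gene transfer: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Genes that pass between contemporary lineages have histories that
disagree with the history of their species. Roch and Snir proved that,
when such transfers occur at random, the phylogeny of $n$ species can
be recovered from order $\log n$ gene trees, each subject to order
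$n/\log n$ transfers. We give a proof of this theorem that takes about
a page, has explicit constants and uses no tool beyond Markov's
inequality. Like the original, it takes the constant in front of
$n/\log n$ to be small. A second short argument, based on iterated
medians, shows that this constant can be arbitrary. Both arguments
allow extinct lineages and missing taxa, and both give polynomial-time
algorithms.
\end{abstract}

\section{Introduction}

A phylogenomic study estimates one tree per gene and then combines
these gene trees into a history of the species. The gene trees seldom
agree. Among bacteria a leading cause is lateral gene transfer (LGT),
in which a lineage acquires a gene from a contemporary instead of its
parent. It has long been debated whether a species tree can be
discerned at all once such exchanges are frequent.

Roch and Snir~\cite{RS} gave a quantitative answer in a model of
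randomly placed transfers. Their main theorem says that
$\Omega(\log n)$ gene tree topologies determine the phylogeny of $n$
species with high probability, provided the expected number of
transfers per gene is $O(n/\log n)$. Their proof bounds the chance that
a four-leaf subtree is preserved, by an induction over the transfers
and a Poisson series. It then applies the Azuma--Hoeffding inequality
twice, first to the number of genes containing the four leaves and
then, conditionally, to their votes. Finally it calls on a quartet
compatibility algorithm to assemble the tree. The constant in
$O(n/\log n)$ has to be small. We consider two questions:
\begin{enumerate}
\item How little is needed to prove the theorem?
\item Is there a short proof that works for every constant?
\end{enumerate}

For the first question we keep the basic idea of~\cite{RS}, which is
that four lineages usually escape all transfers, so that a vote among
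the genes is reliable. We change the rest in three ways.
\begin{itemize}
\item All transfers are performed at once, by cutting the species tree
and reattaching the pieces. An uncut subtree is then preserved by
definition, and only the mean number of cuts matters. This removes the
induction and the series.
\item Each gene receives a score of $1/2$, $1$ or $2$. Markov's
inequality for the product of the scores handles transfers and missing
taxa together. This replaces both concentration estimates and the
conditioning between them.
\item One species is held fixed in every vote. The votes then return
the clusters of the tree directly, so no compatibility algorithm is
needed.
\end{itemize}
These devices are standard. The cutting description appears in Steel et
al.~\cite{SLHS}, who study votes on triples in rooted gene trees. The
product of scores is Chernoff's method~\cite{Ch}, and the description
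of a rooted tree by its clusters is classical~\cite{SS}.

For the second question, the closest earlier work is that of Daskalakis
and Roch~\cite{DR}. They tolerate even a small constant times $n$
transfers per gene, in a model with no extinct lineages and no missing
taxa. They build the tree from the leaves up, as suggested
in~\cite{RS}, and locate its vertices inside the gene trees by a
dynamic programming search for ``diluted subtrees.'' Their proof is
considerably longer than that of~\cite{RS}, and it is the only one we
know that covers an arbitrary constant in $O(n/\log n)$. We borrow
their bottom-up strategy, but we locate a vertex by taking the median
of three vertices located earlier. This is a form of recursive
majority, which goes back to von Neumann~\cite{vN} and was used in
phylogenetics by Mossel~\cite{Mo}. We do not reach the linear bound
of~\cite{DR}. We do obtain every constant in the full model
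of~\cite{RS}, which to our knowledge is new.

Related work includes a further study of quartet voting~\cite{AS} and
identifiability results for two and three species~\cite{KLW}.

Section~\ref{sec:results} gives the model and the statements.
Section~\ref{sec:analysis} contains the whole proof of the Roch--Snir
theorem, for both of their models of the species phylogeny.
Section~\ref{sec:any} is needed only for the extension to an arbitrary
constant.

\section{Model and Main Results}\label{sec:results}

We work in the model of~\cite{RS}, writing $n$ for their $n^+$.

\subsection{Stochastic model of LGT}

\begin{definition}[Phylogeny]
A \emph{species phylogeny} $T_s$ is a rooted binary tree whose edges
have positive durations. We view it as a continuous object, each point
being dated by its distance from the root. Its leaves are $n\ge4$
extant species, all of the same date, and any number of extinct ones.
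The \emph{extant phylogeny} $T^+$ is the subtree spanned by the extant
leaves. It is rooted at their most recent common ancestor, and its
other vertices of degree $2$ are suppressed. Suppressing the root as
well gives an unrooted tree $T$.
\end{definition}

Each edge $e$ of $T_s$ has a transfer rate $\lambda(e)$. The
\emph{weight} of a part of $T_s$ is the integral of the rate over that
part. We write $\Lambda$ for the weight of $T^+$, and $K$ for the
largest weight of a root-to-leaf path in $T^+$.

\begin{definition}[Random LGT]
Fix $0<p\le1$. \emph{Recipients} are placed on $T_s$ by a Poisson
process of intensity $\lambda$. Each recipient has a \emph{donor},
chosen uniformly among the points of the same date. Cut $T_s$ at every
recipient and attach the lower end of each cut to its donor. Call the
resulting tree $\Gamma$. Independently of this, sample each extant leaf
with probability $p$, independently of the other leaves. The \emph{gene
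tree} is the unrooted topology of the subtree of $\Gamma$ spanned by
the sampled leaves.
\end{definition}

In~\cite{RS} the transfers are performed in chronological order. The
result is the same: either way, an ancestral line climbs $T_s$ and
switches to the donor whenever it meets a recipient. Since $T_s$ is cut
only at recipients,
\begin{equation}\label{eq:uncut}
\text{a subtree of $T_s$ with no recipient is also a subtree of $\Gamma$.}
\end{equation}

\subsection{Recovering the phylogeny: Main results}

\paragraph{Problem statement}
We observe $N$ independent gene trees $G_1,\dots,G_N$ and must output
the topology of $T$. Throughout, all rates lie in
$[\rho_\lambda\maxlgt,\maxlgt]$, where $\rho_\lambda>0$ is a constant
and $\maxlgt$ may depend on $n$.

\paragraph{Bounded-rates model}
In this model every edge of $T^+$ has duration in
$[\rho_\tau\maxtime,\maxtime]$, for constants $\rho_\tau,\maxtime>0$.
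The following is Theorem~1 of~\cite{RS}, with explicit constants.

\begin{theorem}[Bounded-rates model]\label{thm:main}
In the Bounded-rates model, suppose that
$$
\Lambda\le\frac{\rho_\lambda\rho_\tau}{24}\,\frac{n}{\log_2 n}
\qquad\text{and}\qquad
N\ge\frac{16}{p^4}\ln n .
$$
Then a polynomial-time algorithm recovers the topology of $T$ with
probability at least $1-1/n$.
\end{theorem}

\paragraph{Yule process}
Here the phylogeny starts from two lineages, each lineage splits at
rate $\nu$, and the process stops just before the $(n+1)$-st lineage
appears. The following is Theorem~3 of~\cite{RS}.

\begin{theorem}[Yule process]\label{thm:yule}
With probability tending to $1$ as $n\to\infty$, a Yule phylogeny is
such that the conclusion of Theorem~\ref{thm:main} holds whenever
$\Lambda\le\rho_\lambda n/(96\ln n)$ and $N\ge16p^{-4}\ln n$.
\end{theorem}

\paragraph{Arbitrary constant}
The hypothesis in~\cite{RS} is written $\Lambda=O(n/\log n)$, and the
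proof there chooses the implied constant. For the Bounded-rates model
we also prove the stronger reading.

\begin{theorem}[Arbitrary constant]\label{thm:any}
For every $C>0$ there are $C'$ and $n_0$, depending only on
$C,\rho_\lambda,\rho_\tau,p$, such that in the Bounded-rates model the
conclusion of Theorem~\ref{thm:main} holds whenever $n\ge n_0$,
$\Lambda\le Cn/\log_2 n$ and $N\ge C'\ln n$.
\end{theorem}

\section{Probabilistic Analysis}\label{sec:analysis}

\subsection{Algorithm}

Fix any extant species $o$. If a tree $S$ has distinct leaves $o,a,b$,
root it at $o$ and let $S(a,b)$ be the set of leaves below the lowest
common ancestor of $a$ and $b$. Every internal vertex of $T$ is such an
ancestor. So the sets $T(a,b)$ are exactly the \emph{clusters} of $T$,
the sets of leaves below its internal vertices, and ordering them by
inclusion gives the topology of $T$. We estimate them by majority.

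\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}\small
\textbf{Algorithm} ClusterVote\\
\textit{Input:} Gene trees $G_1,\dots,G_N$.
\begin{itemize}
\item For each pair $a,b\ne o$, form the set consisting of $a$, $b$ and
every other $c$ that lies in $G_i(a,b)$ for more than half of the gene
trees $G_i$ containing $o,a,b,c$.
\item Output the tree with these clusters, if there is one.
\end{itemize}
\end{minipage}}
\end{center}
Each $G_i(a,b)$ is found in time $O(n)$, so the running time is
polynomial.

\subsection{A general bound}

\begin{lemma}[Probability of failure]\label{lem:vote}
If $K\le1/24$, then ClusterVote fails with probability at most
$n^3e^{-p^4N/4}$. This is at most $1/n$ when $N\ge16p^{-4}\ln n$.
\end{lemma}

\begin{proofof}{Lemma}{lem:vote}
Fix distinct $a,b,c\neq o$. Call a gene \emph{clean} if it has no
recipient on the paths from the root of $T^+$ to $o,a,b,c$. The mean
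number of such recipients is at most $4K\le1/6$, so a gene is clean
with probability at least $5/6$. By~\eqref{eq:uncut}, a clean gene
containing the four species votes correctly on whether $c\in T(a,b)$.

Give gene $i$ the score $\xi_i=1$ if it lacks one of the four species.
Otherwise let $\xi_i=1/2$ if it is clean and $\xi_i=2$ if it is not.
Sampling is independent of the transfers, so
$$
\E[\xi_i]\le1-p^4+p^4\Big(\frac56\cdot\frac12+\frac16\cdot2\Big)
=1-\frac{p^4}{4}.
$$
The decision on $c$ can be wrong only if the clean voters fail to
outnumber the other voters, that is, only if $\xi_1\cdots\xi_N\ge1$. By
Markov's inequality this has probability at most $(1-p^4/4)^N$. Now sum
over the fewer than $n^3$ triples $a,b,c$.
\end{proofof}

\subsection{Bounded-rates and Yule models}

It remains to check that $K\le1/24$. Let $H$ be the height of $T^+$ and
$L$ its total length, both in units of time. Since $K\le\maxlgt H$ and
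$\Lambda\ge\rho_\lambda\maxlgt L$,
\begin{equation}\label{eq:K}
K\le\frac{\Lambda}{\rho_\lambda}\cdot\frac HL .
\end{equation}

\begin{proofof}{Theorem}{thm:main}
Walk down from the root of $T^+$, always to a child with at most half
of the current leaves. This reaches a leaf within $\log_2n$ steps. All
leaves have the same date, so $H\le\maxtime\log_2n$. The $n$ pendant
edges give $L\ge n\rho_\tau\maxtime$. By~\eqref{eq:K}, $K\le1/24$, and
Lemma~\ref{lem:vote} applies.
\end{proofof}

\begin{proofof}{Theorem}{thm:yule}
The period with $i$ lineages lasts $E_i/(i\nu)$, where $E_2,\dots,E_n$
are independent exponentials of mean $1$. Thus $\nu H=\sum E_i/i$ has
mean at most $\ln n$ and variance at most $1$, while $\nu L=\sum E_i$
has mean and variance $n-1$. By Chebyshev's inequality,
$\nu H\le2\ln n$ and $\nu L\ge n/2$ with probability tending to $1$. On
that event~\eqref{eq:K} gives $K\le1/24$, and Lemma~\ref{lem:vote}
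applies.
\end{proofof}

\begin{remark}[What was used]
The donors played no role, so they may be chosen by any rule. The
number of genes is of order $p^{-4}\log n$, whereas the two-stage
estimate in~\cite{RS} asks for order $p^{-8}\log n$.
\end{remark}

\section{An Arbitrary Constant}\label{sec:any}

We now prove Theorem~\ref{thm:any}. When $K$ is large, a typical leaf
has a transfer in its ancestry and no longer marks the position of its
clade in the gene tree. We mark that position with an iterated median
instead.

Put $\kappa=C/(\rho_\lambda\rho_\tau)$. The bounds on $H$ and $L$ in
the proof of Theorem~\ref{thm:main} give $K\le\kappa$ and
$\maxlgt\maxtime\le\kappa/\log_2n$. Set
$$
\varepsilon=\frac{2\kappa}{\log_2n},\qquad
\delta=\frac{8\varepsilon}{p},\qquad
q=p^4e^{-4\kappa}.
$$
Every edge of $T$ has weight at most $\varepsilon$, the factor $2$
accounting for the suppressed root. Choose $n_0$ so that
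$64\delta\le q$ for $n\ge n_0$. We ignore the null event that a
transfer occurs at the date of a vertex.

\subsection{Algorithm}

A \emph{branch} with \emph{base} $b$ is a component of
$T\setminus\{b\}$, where $b$ is an internal vertex. There are fewer
than $3n$ branches. For a given gene, a branch is \emph{occupied} if it
contains a sampled leaf. The \emph{median} of three points in a tree is
the unique point lying on all three paths between them.

\begin{definition}[Anchor]
Walk from the base into an occupied branch $U$, moving at each vertex
into one of the two branches ahead that is occupied. Call the vertex a
\emph{fork} if both are occupied. At the first fork, enter the branch
containing the smallest leaf label, sampled or not, and call the other
branch $U_1$. Stop on reaching a leaf or a second fork. In the latter
case call the two branches ahead $U_2$ and $U_3$. Let $P_U$ be the path
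walked and $t_U$ its last vertex.

The \emph{anchor} $m_U$ is $t_U$ if $t_U$ is a leaf. Otherwise it is
the median in $\Gamma$ of $m_{U_1},m_{U_2},m_{U_3}$.
\end{definition}

An iterated median of sampled leaves is a vertex of the gene tree. So
$m_U$ can be computed from the gene tree and the rooted topology of
$U$, and the same rule applies to any rooted binary tree on a set of
species. A gene \emph{objects} to $(U,V;W,W')$ if all four are occupied
and, in the gene tree, the path from $m_U$ to $m_V$ meets the path from
$m_W$ to $m_{W'}$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}\small
\textbf{Algorithm} AnchorJoin\\
\textit{Input:} Gene trees $G_1,\dots,G_N$.
\begin{itemize}
\item Let $\fcal$ consist of the $n$ one-leaf trees.
\item While $|\fcal|\ge4$: give each pair $U,V\in\fcal$ a score, namely
the maximum over all other pairs $W,W'\in\fcal\setminus\{U,V\}$ of the
fraction of genes objecting to $(U,V;W,W')$. Join a pair of least score
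under a new root.
\item Attach the last three trees to a common vertex and output the
result.
\end{itemize}
\end{minipage}}
\end{center}
There are fewer than $n$ rounds, each with at most $n^4N$ comparisons
of paths, so the running time is polynomial.

\subsection{Locating a branch}

Call an occupied branch $U$ \emph{exact} if $P_U$ has no recipient and
$m_U=t_U$.

\begin{lemma}[Anchors are usually exact]\label{lem:anchor}
Every branch $U$ satisfies
$$\P[\,U\text{ is exact}\mid U\text{ is occupied}\,]\ge1-4\delta.$$
\end{lemma}

\begin{proofof}{Lemma}{lem:anchor}
Recursively, call $U$ \emph{sound} if $P_U$ has no recipient and either
$t_U$ is a leaf or at least two of $U_1,U_2,U_3$ are sound. Remove the
base of $U$ from $\Gamma$, and let $\Gamma_U$ be the component
containing the points of $U$ next to the base.

Suppose $P_U$ has no recipient. If $t_U$ is a leaf, then $U$ is exact
and $m_U\in\Gamma_U$. Otherwise, by~\eqref{eq:uncut}, the three sets
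$\Gamma_{U_i}$ lie inside $\Gamma_U$ and in three different components
of $\Gamma\setminus\{t_U\}$. A connected set containing two of three
points contains their median. By induction on the number of leaves,
every sound $U$ therefore has $m_U\in\Gamma_U$. It follows also that
$U$ is exact when $P_U$ has no recipient and all three $U_i$ are sound.

Now condition on $U$ being occupied. When the walk reaches an internal
vertex, all it has revealed about the sample ahead is that it is
nonempty. If the two branches ahead are occupied with unconditional
probabilities $\alpha,\beta\ge p$, the vertex is thus a fork with
probability
$$
\frac{\alpha\beta}{\alpha+\beta-\alpha\beta}\ge\frac p2 .
$$
Hence $P_U$ has at most $4/p$ edges on average, and it contains a
recipient with probability at most $4\varepsilon/p=\delta/2$.

Given the walk, each $U_i$ is conditioned only on being occupied. Their
soundness events are independent, because they depend on the samples
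and recipients in disjoint branches. By induction, $U$ is unsound with
probability at most $\delta/2+3\delta^2\le\delta$, as $\delta\le1/6$.
So it is inexact with probability at most
$\delta/2+3\delta\le4\delta$.
\end{proofof}

\subsection{Building the species tree}

Let $\fcal$ be a family of at least four disjoint branches covering the
leaves. Shrinking each of them to a pendant edge turns $T$ into a
binary tree $T_\fcal$. Two members of $\fcal$ form a \emph{cherry} if
they have the same base.

\begin{lemma}[Recognizing a cherry]\label{lem:cherry}
In both statements below, $U,V,W,W'$ are distinct members of $\fcal$.
\begin{enumerate}
\item If $U,V$ is not a cherry, then for some $W,W'$ a gene objects to
$(U,V;W,W')$ with probability at least $3q/4$.
\item There is a cherry $U,V$ such that, for all $W,W'$, a gene objects
to $(U,V;W,W')$ with probability at most $q/4$.
\end{enumerate}
\end{lemma}

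\begin{proofof}{Lemma}{lem:cherry}
Four disjoint branches are all occupied with probability at least
$p^4$. The exactness of a branch does not depend on the sample outside
it. So, given that all four are occupied, Lemma~\ref{lem:anchor} shows
that all four are exact except with probability at most
$16\delta\le q/4$.

1. Let $u\neq v$ be the bases of $U$ and $V$. One direction from $u$
leads neither into $U$ nor towards $v$. Choose $W$ in that direction,
and choose $W'$ likewise at $v$. In $T$, the path from $t_U$ to $t_V$
and the path from $t_W$ to $t_{W'}$ both contain $u$. The subtree
spanned by the four bases has weight at most $4\kappa$, so it has no
recipient with probability at least $e^{-4\kappa}$, independently of
the sample. If this happens and all four branches are exact, the gene
objects, by~\eqref{eq:uncut}. An objection thus has probability at
least $p^4(e^{-4\kappa}-q/4)\ge3q/4$.

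2. Let $z$ be a most recent internal vertex of $T_\fcal$. Its two
children in $T^+$ are more recent still, so the two branches $U,V$
descending from $z$ belong to $\fcal$. As $|\fcal|\ge4$, every other
$W\in\fcal$ has a base different from $z$, and that base is at least as
old as $z$.

Let $D$ consist of $z$ and its descendants in $\Gamma$. If $U$ and $V$
are exact, then $m_U,m_V\in D$. Transfers preserve dates, so the base
of $W$ lies outside $D$. If $W$ is exact, then $P_W$ is a path in
$\Gamma$ from that base to $m_W$ which avoids $z$, and so
$m_W\notin D$. The same holds for $W'$. Both $D$ and its complement are
connected, so the gene does not object when all four branches are
exact.
\end{proofof}

\begin{proofof}{Theorem}{thm:any}
Hoeffding's inequality~\cite{Ho} states that the average of $N$
independent indicators differs from its mean by $s$ or more with
probability at most $2e^{-2Ns^2}$. Take $s=q/4$ and $C'=72/q^2$. Then,
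except with probability at most $2(3n)^4n^{-9}\le1/n$, every quadruple
of disjoint branches has a fraction of objections that differs from its
mean by less than $q/4$.

On this event, suppose that the current family in AnchorJoin consists
of disjoint branches covering the leaves, as it does at the start. By
Lemma~\ref{lem:cherry}, some cherry scores below $q/2$, and every pair
that is not a cherry scores above $q/2$. So the algorithm joins a
cherry, which gives another such family. When three branches remain
they share a base, and the output is the topology of $T$.
\end{proofof}

\section{Discussion}

The Roch--Snir theorem follows from a bound on the weight of a
root-to-leaf path and Markov's inequality. We have not revisited the
further results of~\cite{RS} on non-recoverability, preferential
transfer, highways and sequence length. Our arguments leave some
questions open:
\begin{itemize}
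\item Does the linear bound of~\cite{DR} hold with arbitrary extinct
lineages and missing taxa? Lemma~\ref{lem:anchor} needs only
$\varepsilon\le p/48$. The obstacle is the factor $e^{-4\kappa}$ in
Lemma~\ref{lem:cherry}, which also makes our $n_0$ very large.
\item Does Theorem~\ref{thm:any} hold for the Yule process? Our proof
needs every edge to have small weight, and the longest edges of a Yule
tree need not.
\end{itemize}

\end{document}
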